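\documentclass[11pt,a4paper]{article}
\usepackage[left=2.5cm,right=2.5cm,top=3cm,bottom=3cm]{geometry}
\usepackage[authoryear,round]{natbib}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\G}{\mathcal{G}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\w}{\omega}
\newcommand{\given}{\cdot}
\newcommand{\IF}{\operatorname{IF}}
\newcommand{\MV}{\operatorname{MV}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\var}{\operatorname{var}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}[section]

\title{A Sharp Threshold for Path Weights in Concentration Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

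\begin{abstract}
In a concentration graph model the covariance of two variables is a sum of
weights, one for each path that joins them. The weights are used to decide which
paths carry an association and which variables are central to a network. However,
their number is exponential and they may cancel, and their reading as proportions
has relied on total positivity. We show that the limit of this form of path
analysis is walk-summability. If the matrix of absolute partial correlations has
spectral radius at most one then, whatever the signs, every absolute correlation
weight is the geometric mean of two probabilities, and these weights add up to at
most one. Furthermore, the dominant paths and the betweenness centralities can be
approximated in randomized polynomial time on every graph. The key step is a
triangle inequality for total weights, derived from the Alexandrov--Fenchel
inequality. The threshold is sharp for every maximum degree $d\geq 3$. Once partial
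correlations larger than $1/d$ are allowed, every path decomposition that is
monotone under conditioning suffers unbounded cancellation, and no nontrivial
approximation of betweenness is possible in polynomial time unless
$\mathrm{NP}=\mathrm{RP}$.
\end{abstract}

\section{Introduction}

Graphical models describe the dependence among many variables by means of a
network, and much of their appeal is that one can ask along which routes an
association travels. For acyclic directed graphs the path coefficients of
\citet{wright1921} give an answer. For the undirected Gaussian models known as
concentration graph models \citep{lauritzen1996}, the corresponding tool is the
decomposition of \citet{jones2005}, which writes a covariance as a sum of weights
over the paths between the two variables.

The meaning of these weights was studied for single edges by \citet{roverato2017}
and for arbitrary paths by \citet{roverato2020}; see also \citet{giscard2016} and
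\citet{roverato2021}. \citet{roverato2020} factorized each weight into a partial
weight and an inflation factor, and used absolute weights to rank paths and to
define a betweenness centrality. They also observed that in a signed totally
positive distribution all the paths between two variables have the same sign, so
that each accounts for a proportion of the covariance. Outside this family two
questions remain. The first is whether the weights are on the same scale as the
association they should explain, since the available bound is a determinant that
can grow exponentially with the number of variables. The second is whether the
analysis can be carried out, since it involves a sum over all paths.

In this article we show that both questions have the same threshold. It is the
walk-summability condition of \citet{malioutov2006}, which depends only on the
absolute values of the partial correlations. Up to and including the threshold,
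the absolute correlation weights have a probabilistic meaning and sum to at most
one (Theorem~\ref{THM:interpretation}), and they can be sampled and summed in
polynomial time (Theorem~\ref{THM:algorithm}). No assumption is made on the graph,
the signs or the condition number. Arbitrarily close to the threshold on the other
side, the absolute weights can have a stretched-exponential sum, and this holds for
every path decomposition in which conditioning cannot strengthen a path
(Theorem~\ref{THM:cancellation}). There, it is also NP-hard to tell whether a vertex
is almost maximally or almost minimally central (Theorem~\ref{THM:hardness}). For
graphs of maximum degree $d\geq 3$ and partial correlations bounded by $r$, this
gives a complete dichotomy at $r=1/d$, in the spirit of that of \citet{weitz2006}
and \citet{sly2010} for the hard-core model.

We rely on several earlier ideas. Under total positivity, normalized path weights
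are the probabilities of a loop-erased random walk, which is easy to simulate
\citep{wilson1996,lawler2010}. With mixed signs the loops have signed weights and
this sampler is lost. We use instead a chain of the type introduced by
\citet{berretti1985} for self-avoiding walks. \citet{randall2000} showed that it
mixes rapidly under a conjectured supermultiplicative inequality, and our main
technical result is a proof of such an inequality for path weights. The use of
mixed volumes of segments goes back to \citet{stanley1981}, see also
\citet{branden2020}, and the adaptive learning of the weights of a chain follows
\citet{jerrum2004}. The closest algorithmic results are the recent approximation
schemes for common bases of two matroids \citep{chen2026,openai2026}. Our algorithm
is independent of them, and we use the theorem of \citet{chen2026} only for a
refinement in Section~\ref{SEC:application}.

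\section{Background and notation}\label{SEC:notation}

\subsection{Concentration graphs and path weights}

Let $X_V$ be a Gaussian vector indexed by $V=\{1,\ldots,p\}$, with positive-definite
covariance matrix $\Sigma=\{\sigma_{uv}\}$, correlation matrix $\Omega$ and
concentration matrix $K=\Sigma^{-1}=\{\kappa_{uv}\}$. Its concentration graph
$\G=(V,\E)$ joins $u\neq v$ when $\kappa_{uv}\neq0$. The matrix $R$ has zero
diagonal and the partial correlations $-\kappa_{uv}/(\kappa_{uu}\kappa_{vv})^{1/2}$
elsewhere. For $A\subseteq V$ we write $\bar A=V\setminus A$, so that
$X_A|X_{\bar A}$ has covariance matrix $\Sigma_{AA\given\bar A}=(K_{AA})^{-1}$ and
its concentration graph is the induced subgraph $\G_A$. Vertical bars denote
absolute values or cardinalities, and an empty matrix has determinant one.

A path $\pi$ is a sequence of distinct vertices in which consecutive vertices are
adjacent. We allow a path to consist of one vertex. Its edge set is $\E(\pi)$, its
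vertex set is denoted by $P$, and $\Pi_{xy}$ is the set of paths from $x$ to $y$.

\begin{theorem}[\citet{jones2005}]\label{THM:jw}
For every $x,y\in V$ it holds that $\sigma_{xy}=\sum_{\pi\in\Pi_{xy}}\w(\pi,\Sigma)$,
where
\begin{align}\label{EQN:weight}
\w(\pi,\Sigma)=\frac{\det K_{\bar P\bar P}}{\det K}\prod_{\{u,v\}\in\E(\pi)}(-\kappa_{uv})
=\det\Sigma_{PP}\prod_{\{u,v\}\in\E(\pi)}(-\kappa_{uv}).
\end{align}
\end{theorem}

\citet{roverato2020} showed that the correlation weights are
$\w(\pi,\Omega)=\w(\pi,\Sigma)/(\sigma_{xx}\sigma_{yy})^{1/2}$ and that, for
$P\subseteq A\subseteq V$,
\begin{align}\label{EQN:inflation}
\w(\pi,\Sigma)=\w(\pi,\Sigma_{AA\given\bar A})\times\IF_P^{\bar A},\qquad
\IF_P^{\bar A}=\frac{\det\Sigma_{PP}}{\det\Sigma_{PP\given\bar A}}\geq1.
\end{align}

\subsection{Total weights and betweenness}

The total weight between $x$ and $y$, and the share of a path $\pi\in\Pi_{xy}$, are
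\begin{align*}
\tau_{xy}=\sum_{\pi\in\Pi_{xy}}|\w(\pi,\Sigma)|,\qquad
Q_{xy}(\pi)=\frac{|\w(\pi,\Sigma)|}{\tau_{xy}}.
\end{align*}
Thus $\tau_{xx}=\sigma_{xx}$. We write $\tau_{xy\given Z}$ for the total weight in
the distribution of $X_{\bar Z}|X_Z$. The betweenness of \citet{roverato2020} is
the probability $B_{xy}(v)$ that a path drawn from $Q_{xy}$ contains $v$, and we set
it to zero if $\Pi_{xy}$ is empty. The centrality $B(v)$ is the sum of $B_{xy}(v)$
over the unordered pairs $x,y\neq v$, and its normalized version is
$\tilde B(v)=\{B(v)-B_{\min}\}/(B_{\max}-B_{\min})$, where the extremes are taken
over $V$. The following facts hold for every $\Sigma$.

\begin{lemma}\label{THM:basic}
Let $z\in V$ and $x,y\neq z$. Then:
\begin{enumerate}
\item[(i)] $\tau_{xy\given z}\leq\tau_{xy}$;
\item[(ii)] $\tau_{xz}=\sigma_{zz}\sum_{u\neq z}\tau_{xu\given z}\,|\kappa_{uz}|$;
\item[(iii)] if a path $\pi''$ consists of a path $\pi$ ending at $z$ followed by a
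path $\pi'$ starting at $z$, then
$|\w(\pi'',\Sigma)|\leq|\w(\pi,\Sigma)|\,|\w(\pi',\Sigma)|/\sigma_{zz}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Statement (i) follows from (\ref{EQN:inflation}). If $P=A\cup\{z\}$ with
$z\notin A$, then $\det\Sigma_{PP}=\sigma_{zz}\det\Sigma_{AA\given z}$. This gives
(ii) on grouping the paths by their last edge. It gives (iii) on applying Fischer's
inequality to the partial covariance matrix given $X_z$.
\end{proof}

\subsection{Walk-summability}

Let $\bar R$ be the matrix of absolute values of the entries of $R$, and let
$\lambda(\bar R)$ be its spectral radius. \citet{malioutov2006} call $X_V$
walk-summable if $\lambda(\bar R)<1$. Our results include the boundary, and we say
that $X_V$ is \emph{weakly walk-summable} if $\lambda(\bar R)\leq1$. This family
contains the signed totally positive distributions, for which $R$ becomes
nonnegative after changing the signs of some variables, and all distributions with
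a diagonally dominant concentration matrix. It is closed under conditioning,
because conditioning replaces $\bar R$ by a principal submatrix.

\section{Interpretation of path weights in walk-summable models}\label{SEC:interpretation}

Our first aim is to move the absolute values in $\tau_{xy}$ from paths to
determinants. We use the following known factorization \citep[see][]{boman2005},
in which $e_u$ denotes a standard basis vector.

\begin{lemma}\label{THM:factor}
If $X_V$ is weakly walk-summable then $K=CC^{\top}$, where $C$ has one column for
each edge $\{u,v\}$, with support $\{u,v\}$, and every other column has exactly one
nonzero entry.
\end{lemma}
\begin{proof}
The Perron--Frobenius theorem, applied to $\bar R$ on each connected component and
followed by a rescaling, gives numbers $t_u>0$ with
$\sum_{v\neq u}|\kappa_{uv}|t_v\leq\kappa_{uu}t_u$. For the edge $\{u,v\}$ take the
column $(|\kappa_{uv}|t_ut_v)^{1/2}\{e_u/t_u+\sgn(\kappa_{uv})e_v/t_v\}$. These
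columns reproduce the off-diagonal entries of $K$, and contribute
$\sum_{v\neq u}|\kappa_{uv}|t_v/t_u\leq\kappa_{uu}$ to the diagonal. Any remainder
is supplied by a multiple of $e_u$.
\end{proof}

We fix such a matrix $C$, with columns $c_j$ indexed by a set $J\supseteq\E$. For
$U,U'\subseteq V$ with $|U|=|U'|$, let
\begin{align*}
N(U,U')=\sum_{F\subseteq J:\,|F|=p-|U|}|\det C_{\bar UF}|\;|\det C_{\bar U'F}|.
\end{align*}
A linkage from $U$ to $U'$ is a set $L$ of $|U|$ vertex-disjoint paths, each starting
in $U$ and ending in $U'$. A vertex of $U\cap U'$ necessarily forms a path by itself.
The next lemma is a version without signs of the all-minors matrix-tree expansion of
\citet{chaiken1982}.

\begin{lemma}\label{THM:linkage}
If $P$ and $\E(L)$ denote the vertices and edges of $L$, then
\begin{align*}
N(U,U')=\sum_{L}\det K_{\bar P\bar P}\prod_{\{u,v\}\in\E(L)}|\kappa_{uv}|,
\end{align*}
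where the sum is over the linkages from $U$ to $U'$.
\end{lemma}
\begin{proof}
Suppose that $\det C_{\bar UF}\neq0$. The matrix $C_{\bar UF}$ splits into one block
for each connected component $T$ of the graph $(V,F\cap\E)$, and every block must be
square. Hence exactly $|T\setminus U|$ columns of $F$ are supported in $T$. Since
$T$ is connected, this number is at least $|T|-1$. It follows that $T$ contains at
most one vertex of $U$, that it contains one precisely when it has fewer columns
than vertices, and that in this case it is a tree. If also
$\det C_{\bar U'F}\neq0$, then the same trees contain one vertex of $U'$ each.
Therefore every $F$ that contributes to $N(U,U')$ contains exactly one linkage.

Now fix a linkage $L$ and let $F=\E(L)\cup F'$, with $F'\subseteq J\setminus\E(L)$
and $|F'|=|\bar P|$. The columns in $\E(L)$ vanish outside $P$, so $C_{\bar UF}$ is
block triangular and
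\begin{align}\label{EQN:triangular}
|\det C_{\bar UF}|=a\,|\det C_{\bar PF'}|,\qquad
|\det C_{\bar U'F}|=a'\,|\det C_{\bar PF'}|.
\end{align}
Here $a$ is the product, over the edges of $L$, of the absolute entry of the column
at the endpoint that comes later on its path, and $a'$ is the same product at the
earlier endpoints. The two entries of the column of $\{u,v\}$ have product
$\kappa_{uv}$, so that $aa'=\prod_{\E(L)}|\kappa_{uv}|$. Finally,
$\sum_{F'}(\det C_{\bar PF'})^2=\det K_{\bar P\bar P}$ by the Cauchy--Binet formula.
\end{proof}

By the same formula,
$\mathbb{P}_x(F)=(\det C_{V\setminus\{x\},F})^2/(\sigma_{xx}\det K)$ is a probability
distribution on the subsets of $J$ of size $p-1$. As we have just seen, the component
of $x$ in $F$ is then a random tree. We write $\mathbb{P}_x(\pi)$ for the probability
that this tree contains a path $\pi$ with endpoint $x$.

\begin{theorem}\label{THM:interpretation}
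If $X_V$ is weakly walk-summable then, for every $x,y\in V$ and $\pi\in\Pi_{xy}$,
\begin{align*}
|\w(\pi,\Omega)|=\{\mathbb{P}_x(\pi)\,\mathbb{P}_y(\pi)\}^{1/2}.
\end{align*}
Furthermore, the matrix $\{\tau_{xy}\}_{x,y\in V}$ is positive semidefinite, and
\begin{align}\label{EQN:sum.one}
\sum_{\pi\in\Pi_{xy}}|\w(\pi,\Omega)|\leq1.
\end{align}
\end{theorem}
\begin{proof}
Take $L=\{\pi\}$ in (\ref{EQN:triangular}), square, and sum over $F'$. This gives
$\mathbb{P}_x(\pi)=a^2\det K_{\bar P\bar P}/(\sigma_{xx}\det K)$, and the same
formula for $\mathbb{P}_y(\pi)$ with $a'$ and $\sigma_{yy}$. Their product is
$\w(\pi,\Omega)^2$. Lemma~\ref{THM:linkage} gives $\tau_{xy}=N(\{x\},\{y\})/\det K$,
which exhibits $\{\tau_{xy}\}$ as a Gram matrix. Hence
$\tau_{xy}^2\leq\sigma_{xx}\sigma_{yy}$, which is (\ref{EQN:sum.one}).
\end{proof}

Thus, if the signs of all correlation weights are discarded, their sums still form
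a correlation matrix. For comparison, summing the absolute weights of walks gives a
bound of order $1/\{1-\lambda(\bar R)\}$, which diverges at the boundary. The bound
(\ref{EQN:sum.one}) is attained: for three variables with all partial correlations
equal to $-1/2$, the two paths between any pair have correlation weights $-2/3$ and
$1/3$.

\section{A triangle inequality for total weights}\label{SEC:triangle}

Covariances obey the recursion
$\sigma_{xy}=\sigma_{xy\given z}+\sigma_{xz}\sigma_{zy}/\sigma_{zz}$. We now show
that total weights obey it up to a constant factor.

We recall three properties of the mixed volume $\MV(A_1,\ldots,A_n)$ of compact
convex sets in $\mathbb{R}^n$ \citep[Sections~5.1 and~7.3]{schneider2014}. It is
symmetric, and linear in each argument under Minkowski addition and nonnegative
scaling. For segments $[0,u_i]$ it equals $|\det(u_1,\ldots,u_n)|/n!$. Finally, it
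satisfies the Alexandrov--Fenchel inequality
\begin{align*}
\MV(A_1,A_2,A_3,\ldots,A_n)^2\geq\MV(A_1,A_1,A_3,\ldots,A_n)\,\MV(A_2,A_2,A_3,\ldots,A_n).
\end{align*}
We also need the dual of a $p\times n$ matrix $M$ of rank $p$. Add rows to $M$ to
obtain a square matrix of determinant one, and let $M^*$ consist of the last $n-p$
rows of its inverse transpose. By Jacobi's identity, each maximal minor of $M$ equals
in absolute value the minor of $M^*$ on the complementary columns.

\begin{theorem}\label{THM:triangle}
If $X_V$ is weakly walk-summable and $x,y,z$ are distinct, then each of the numbers
\begin{align*}
\sqrt{\tau_{xy}},\qquad\sqrt{\tau_{xy\given z}},\qquad\sqrt{\tau_{xz}\tau_{zy}/\sigma_{zz}}
\end{align*}
is at most the sum of the other two.
\end{theorem}
\begin{proof}
Let $M=(C,e_y,e_z)$ and $n=|J|+2$, and denote the columns of $M^*$ by $c_j^*$,
$e_y^*$ and $e_z^*$. In $\mathbb{R}^p\times\mathbb{R}^{n-p}$ consider the
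parallelograms $S_j=[0,(c_j,0)]+[0,(0,c_j^*)]$, for $j\in J$, and the segments
\begin{align*}
I_1=[0,(e_x,0)],\quad I_2=[0,(e_z,0)],\quad I_3=[0,(0,e_z^*)],\quad I_4=[0,(0,e_y^*)].
\end{align*}
Put $q_{ik}=n!\,\MV(I_i,I_k,\{S_j\}_{j\in J})$, so that $q_{ii}=0$. By linearity,
$q_{ik}$ is a sum over the set $F$ of indices $j$ at which the first segment of $S_j$
is chosen. A term vanishes unless exactly $p$ of its vectors lie in the first factor,
and it is then a product of two absolute determinants. For instance, the term of
$q_{13}$ is
\begin{align*}
|\det(c_F,e_x)|\;|\det(c^*_{J\setminus F},e_z^*)|
=|\det(c_F,e_x)|\;|\det(c_F,e_y)|,
\end{align*}
and hence $q_{13}=N(\{x\},\{y\})$. In the same way, and by Lemma~\ref{THM:linkage},
\begin{align*}
q_{13}&=N(\{x\},\{y\})=\tau_{xy}\det K, & q_{24}&=N(\{z\},\{z\})=\sigma_{zz}\det K,\\
q_{14}&=N(\{x\},\{z\})=\tau_{xz}\det K, & q_{23}&=N(\{z\},\{y\})=\tau_{zy}\det K,\\
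q_{12}&=N(\{x,z\},\{y,z\})=\tau_{xy\given z}\,\sigma_{zz}\det K, & q_{34}&=N(\emptyset,\emptyset)=\det K.
\end{align*}
For $q_{12}$ we have used that deleting row and column $z$ from $K$ leaves
determinant $\sigma_{zz}\det K$.

Let $\{i,j,k,l\}=\{1,2,3,4\}$ and $a,b>0$. The Alexandrov--Fenchel inequality with
$A_1=(ab)^{1/2}I_i+(ab)^{-1/2}I_j$ and $A_2=(a/b)^{1/2}I_k+(a/b)^{-1/2}I_l$ gives
\begin{align*}
a\,q_{ik}+a^{-1}q_{jl}+b\,q_{il}+b^{-1}q_{jk}\geq2\sqrt{q_{ij}q_{kl}}.
\end{align*}
Taking the infimum over $a$ and $b$, we obtain
$\sqrt{q_{ik}q_{jl}}+\sqrt{q_{il}q_{jk}}\geq\sqrt{q_{ij}q_{kl}}$. The result follows
on dividing by $\sigma_{zz}^{1/2}\det K$.
\end{proof}

\begin{corollary}\label{THM:recursion}
If $X_V$ is weakly walk-summable then, for every $x,y,z\in V$,
\begin{align}\label{EQN:supermult}
\tau_{xz}\tau_{zy}\leq4\,\sigma_{zz}\tau_{xy},
\end{align}
and, if $x,y,z$ are distinct,
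\begin{align}\label{EQN:recursion}
\tfrac12\,\tau_{xy}\leq\tau_{xy\given z}+\frac{\tau_{xz}\tau_{zy}}{\sigma_{zz}}\leq5\,\tau_{xy}.
\end{align}
\end{corollary}
\begin{proof}
For distinct vertices, (\ref{EQN:supermult}) and the upper bound in
(\ref{EQN:recursion}) follow from Theorem~\ref{THM:triangle} and
Lemma~\ref{THM:basic}(i). The lower bound follows from Theorem~\ref{THM:triangle} and
$(a+b)^2\leq2(a^2+b^2)$. If $z\in\{x,y\}$ then (\ref{EQN:supermult}) is trivial, and
if $x=y$ it follows from (\ref{EQN:sum.one}).
\end{proof}

Joining two individual paths can only lose weight, by Lemma~\ref{THM:basic}(iii), and
is not even possible if they meet. Inequality (\ref{EQN:supermult}) says that the
total weight from $x$ to $y$ is nevertheless at least a quarter of what free
concatenation at $z$ would give.

\section{Computation of total weights and shares}\label{SEC:computation}

\subsection{A random walk on paths}

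Fix $x\in V$, and suppose for the moment that we know numbers $h_y$ such that
\begin{align}\label{EQN:guess}
\tau_{xy}/c\leq h_y\leq c\,\tau_{xy}\quad\text{for all }y\in V,\qquad c=20.
\end{align}
The paths that start at $x$ are the nodes of a tree, in which the parent $\pi^-$ of
$\pi$ is obtained by deleting its last vertex. The root is the empty path
$\varnothing$. If $\pi$ ends at $z$, we give the tree edge between $\pi$ and $\pi^-$
the conductance $\nu(\pi)=|\w(\pi,\Sigma)|/h_z$. The sum of all conductances is
$\nu_+=\sum_y\tau_{xy}/h_y\leq cp$. Here and below, $y$ ranges over the connected
component of $x$.

Consider the walk that stays where it is with probability $1/2$, and otherwise
crosses an incident tree edge chosen with probability proportional to its
conductance. Appending a vertex $u$ to a nonempty path multiplies $\nu$ by
$|\kappa_{zu}|\,\sigma_{uu\given P}\,h_z/h_u$. A step therefore takes $O(p^2)$
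operations, if the matrices $\Sigma_{\bar P\bar P\given P}$ are kept on a stack and
updated by rank-one corrections.

\begin{lemma}\label{THM:mixing}
Let $X_V$ be weakly walk-summable and let (\ref{EQN:guess}) hold. Then
$O(p^2\log(p/\delta))$ steps of the walk produce a path whose distribution is within
$\delta$ of $\nu/\nu_+$ in total variation.
\end{lemma}
\begin{proof}
Let $\pi$ end at $z$, and write $\pi'\succeq\pi$ if $\pi'$ equals or extends $\pi$.
By Lemma~\ref{THM:basic}(iii), (\ref{EQN:guess}) and (\ref{EQN:supermult}),
\begin{align}\label{EQN:subtree}
\sum_{\pi'\succeq\pi}\nu(\pi')
\leq|\w(\pi,\Sigma)|\sum_y\frac{c\,\tau_{zy}}{\sigma_{zz}\tau_{xy}}
\leq|\w(\pi,\Sigma)|\,\frac{4cp}{\tau_{xz}}\leq4c^2p\,\nu(\pi).
\end{align}
The walk is reversible, and its stationary probability $\mu$ at a node is the sum of
the incident conductances divided by $2\nu_+$. Hence (\ref{EQN:subtree}) gives
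$\mu\{\pi':\pi'\succeq\pi\}\leq4c^2p\,\nu(\pi)/\nu_+$. The tree has depth at most $p$,
so the Cauchy--Schwarz inequality gives, for every function $f$ on its nodes,
\begin{align*}
\var_\mu f&\leq\sum_{\pi'}\mu(\pi')\{f(\pi')-f(\varnothing)\}^2
\leq p\sum_{\pi\neq\varnothing}\{f(\pi)-f(\pi^-)\}^2\,\mu\{\pi':\pi'\succeq\pi\}\\
&\leq16c^2p^2\sum_{\pi\neq\varnothing}\frac{\nu(\pi)}{4\nu_+}\{f(\pi)-f(\pi^-)\}^2.
\end{align*}
The last sum is the Dirichlet form of the walk, whose spectral gap is thus at least
$1/(16c^2p^2)$. After $t$ steps from the root, the total variation distance from
$\mu$ is at most $\mu(\varnothing)^{-1/2}\exp\{-t/(16c^2p^2)\}$
\citep[Chapter~12]{levin2017}, and $\mu(\varnothing)\geq1/(2c^2p)$. Now make one
further step, without the option of staying, and return the longer of the two paths
joined by the edge that is crossed. Under $\mu$ this path has distribution
$\nu/\nu_+$.
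\end{proof}

A path drawn from $\nu/\nu_+$ ends at $y$ with probability
$\tau_{xy}/(h_y\nu_+)\geq1/(c^2p)$, and given this event it has distribution $Q_{xy}$.
Suppose that we draw $n$ independent paths, of which $n_y$ end at $y$, and take $n$ to
be a large constant multiple of $p\,\varepsilon^{-2}\log(p/\delta)$. By the Chernoff
bound, with probability at least $1-\delta$ every $n_y$ is within a factor
$1\pm\varepsilon/3$ of its mean. In that case
\begin{align}\label{EQN:estimate}
\hat\tau_{xy}=\sigma_{xx}\,\frac{h_yn_y}{h_xn_x}
\end{align}
has relative error at most $\varepsilon$ for every $y$. The bias of the sampler is
absorbed by applying Lemma~\ref{THM:mixing} with $\delta/n$ in place of $\delta$.
Rough values can therefore be turned into accurate ones in
$\tilde O(p^5\varepsilon^{-2})$ operations, where $\tilde O$ hides powers of
$\log\{p/(\varepsilon\delta)\}$.

\subsection{Adding one variable at a time}

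It remains to find the rough values. Total weights can be exponentially small, so
they cannot be estimated by sampling without a guess. However, (\ref{EQN:recursion})
predicts them from the model with one variable fewer.

\begin{theorem}\label{THM:algorithm}
There is a randomized algorithm that, given the concentration matrix of a weakly
walk-summable $X_V$ and $\varepsilon,\delta\in(0,1)$, performs
$\tilde O(p^7+p^6\varepsilon^{-2})$ arithmetic operations and returns, with
probability at least $1-\delta$ and simultaneously for all connected pairs $x,y$:
\begin{enumerate}
\item[(i)] the total weight $\tau_{xy}$, with relative error at most $\varepsilon$;
\item[(ii)] the betweenness $B_{xy}(v)$ of every vertex, with absolute error at most
$\varepsilon$;
\item[(iii)] a list that contains every path with $Q_{xy}(\pi)\geq\varepsilon$.
\end{enumerate}
Furthermore, a path whose distribution is within $\delta$ of $Q_{xy}$ in total
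variation can be drawn in $\tilde O(p^7)$ operations. For rational $K$ both procedures
run in polynomial time.
\end{theorem}
\begin{proof}
For $k=1,\ldots,p$, let model $k$ be the distribution of $X_1,\ldots,X_k$ given the
other variables. It is weakly walk-summable. We compute by induction all its total
weights within a factor of two, the case $k=1$ being trivial.

Work in model $k$ and put $z=k$. The quantities $\tau_{xy\given z}$ are the total
weights of model $k-1$, so we have estimates $\hat\tau_{xy\given z}$ within a factor of
two. Set $h_{uu}=\sigma_{uu}$ for every $u$ and, for distinct $x,y\neq z$,
\begin{align*}
h_{xz}=h_{zx}=\sigma_{zz}\sum_{u\neq z}\hat\tau_{xu\given z}|\kappa_{uz}|,\qquad
h_{xy}=\hat\tau_{xy\given z}+\frac{h_{xz}h_{zy}}{\sigma_{zz}}.
\end{align*}
By Lemma~\ref{THM:basic}(ii), $h_{xz}$ is within a factor of two of $\tau_{xz}$. By
(\ref{EQN:recursion}), $\tau_{xy}/8\leq h_{xy}\leq20\tau_{xy}$. Thus (\ref{EQN:guess})
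holds for every starting vertex, and (\ref{EQN:estimate}) with accuracy $1/4$ completes
the inductive step. There are at most $p^2$ uses of (\ref{EQN:estimate}), each of which
is allowed a failure probability of $\delta/(4p^2)$. Their total cost is
$\tilde O(p^7)$.

In model $p$ we repeat the sampling once more for each $x$, now with accuracy
$\varepsilon$. This gives (i). It also gives, for each $y$, a large multiple of
$\varepsilon^{-2}\log(p/\delta)$ independent draws from $Q_{xy}$. Hoeffding's inequality
and a union bound over $x,y,v$ give (ii). At most $1/\varepsilon$ paths in $\Pi_{xy}$
have share at least $\varepsilon$, and each is missed with probability at most
$\exp(-\varepsilon n_y)$, which gives (iii). To draw a single path, we repeat the walk
until its output ends at $y$, stopping after $O(p\log(2/\delta))$ attempts.

Finally, for rational $K$ all partial covariances are ratios of minors of $K$. An
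estimate with relative error $1/4$ is still within a factor of two after rounding to
the nearest power of two on the logarithmic scale. With this rounding at each stage of
the induction, all numbers have polynomial length.
\end{proof}

We have not tried to optimize the exponents. The relevant feature is that the number of
operations does not depend on the size of the covariances, on the condition number, or
on the distance of $\lambda(\bar R)$ from one.

\section{Path weights beyond walk-summability}\label{SEC:beyond}

For $d\geq3$ and $r>0$, let $\M(d,r)$ be the family of distributions with $K=I-R$ whose
graph has maximum degree at most $d$ and whose partial correlations are at most $r$ in
absolute value. On this family $\lambda(\bar R)\leq dr$, so the preceding results apply
if $r\leq1/d$. We now consider $r>1/d$.

\subsection{Cancellation}

One may hope that a difficulty with the weights (\ref{EQN:weight}) can be removed by
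choosing other weights. We therefore consider an arbitrary \emph{monotone
decomposition}, by which we mean a rule that assigns a real number $w(\pi,\Sigma)$ to
every path of every concentration graph model, in such a way that
\begin{align}\label{EQN:axioms}
\sum_{\pi\in\Pi_{xy}}w(\pi,\Sigma)=\sigma_{xy},\qquad
|w(\pi,\Sigma_{AA\given\bar A})|\leq|w(\pi,\Sigma)|\quad\text{whenever }P\subseteq A.
\end{align}
The second condition says that conditioning on variables off a path does not strengthen
it. By (\ref{EQN:inflation}), $\w$ is a monotone decomposition.

We use two facts about graphs. For every $k$ there is a $d$-regular graph with no cycle
of length at most $2k$ and with at most $4(d-1)^{2k+1}$ vertices \citep{erdos1963}. The
edges of every $d$-regular graph can be given signs so that the largest eigenvalue of the
signed adjacency matrix is at most $2\sqrt{d-1}$ \citep{marcus2015}.

\begin{theorem}\label{THM:cancellation}
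For every $d\geq3$ and $r>1/d$ there are constants $\eta,c_0>0$ and distributions in
$\M(d,r)$, with $p$ arbitrarily large and $K$ rational with eigenvalues in $[\eta,1+dr]$,
for which every monotone decomposition satisfies
\begin{align*}
\max_{x\neq y}\sum_{\pi\in\Pi_{xy}}|w(\pi,\Sigma)|\geq\exp(c_0\,p^{1/4}).
\end{align*}
\end{theorem}
\begin{proof}
Since $d>2\sqrt{d-1}$, we may decrease $r$ so that it is rational and
$1/d<r<1/(2\sqrt{d-1})$. Fix a rational $\eta\in(0,1-2r\sqrt{d-1}]$. For large $k$, take
the graph and the signs described above, and let $R$ be $r$ times the signed adjacency
matrix. The eigenvalues of $K=I-R$ are then as stated.

We first consider trees. Let $g_j$ be the variance of the root of an induced complete
$(d-1)$-ary tree of depth $j$, given all variables outside that tree. Taking Schur
complements shows that, whatever the signs, $g_0=1$ and
$g_{j+1}=1/\{1-(d-1)r^2g_j\}$. As $(d-1)r^2<1/4$, the sequence increases to a limit
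$g\leq2$, and $\beta=(d-1)rg$ satisfies $r=\beta/(d-1+\beta^2)$. If $\beta\leq1$, then
$d-1+\beta^2-d\beta=(1-\beta)(d-1-\beta)\geq0$, which would give $r\leq1/d$. Hence
$\beta>1$, and we can fix a depth $q$, independent of $k$, such that
\begin{align*}
\beta_q=(d-1)\,r\,g_q>1.
\end{align*}

Let $k>2q$ and $\ell=\lfloor(d-1)^{k/2}/(2d^{q+1})\rfloor$. Fix $x$, and let
$x=v_0,v_1,\ldots,v_\ell$ be a uniformly chosen non-backtracking walk. Call it good if
$\dist(v_i,v_j)>2q+1$ whenever $j-i>k$. Given the walk up to time $j-k$, its $(d-1)^k$
continuations up to time $j$ end at distinct vertices, because there is no cycle of length
at most $2k$. A ball of radius $2q+1$ has at most $d^{2q+2}$ vertices. Hence the walk fails
to be good with probability at most $\ell^2d^{2q+2}(d-1)^{-k}\leq1/4$, and there are at
least $(d-1)^\ell/2$ good walks.

For a good walk, let $A$ be the set of vertices within distance $q$ of it. We claim that
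$\G_A$ is a tree. Lift the walk to the infinite $d$-regular tree covering the component of
$x$, and consider the vertices within distance $q$ of the lift, which project onto $A$.
Suppose that two of them have the same image, or are nonadjacent with adjacent images.
Then they are at distance at least $2k$. If they lie within distance $q$ of the lifts of
$v_i$ and $v_j$, it follows that $|i-j|\geq2k-2q>k$ and $\dist(v_i,v_j)\leq2q+1$, a
contradiction. The projection is therefore an isomorphism onto $\G_A$.

In particular, a good walk is a path $\pi$, and it is the only path from $x$ to
$y=v_\ell$ in $\G_A$. By (\ref{EQN:axioms}) and Theorem~\ref{THM:jw},
\begin{align*}
|w(\pi,\Sigma)|\geq|\sigma_{xy\given\bar A}|=r^\ell\det\Sigma_{PP\given\bar A}
=r^\ell\prod_{i=0}^{\ell}\var(X_{v_i}\mid X_{v_0},\ldots,X_{v_{i-1}},X_{\bar A}).
\end{align*}
The set $A\setminus\{v_0,\ldots,v_{i-1}\}$ contains an induced complete $(d-1)$-ary tree of
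depth $q$ with root $v_i$. Further conditioning can only reduce a variance, so each factor
is at least $g_q\geq1$. The good walks thus have total absolute weight at least
$\beta_q^\ell/2$, and some endpoint $y$ receives at least $\beta_q^\ell/(2p)$. This proves
the result, since $\ell$ is at least a constant multiple of $p^{1/4}$.
\end{proof}

All variances in these models are at most $1/\eta$, so almost all of this weight cancels.
For the weights $\w$, cancellation can also occur among variables that are nearly
independent, starting from any pattern of edge strengths beyond the threshold.

\begin{example}
Let $T$ be a symmetric nonnegative matrix with zero diagonal and spectral radius
$\lambda>1$. Let $H$ be a symmetric Hadamard matrix of order $m$, and put
$K=I-R$ with $R=T\otimes H/m$. Then $\lambda(\bar R)=\lambda$, whereas $R$ has norm
$\lambda/\sqrt m$, so that $\Sigma-I$ tends to zero in norm as $m$ grows. Some row of
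$T^\ell$ has sum at least $\lambda^\ell$, and each walk of length $\ell$ in the graph of $T$
lifts to at least $(m-\ell)^\ell$ paths from a given copy $x$ of its first vertex. Since
$\det\Sigma_{PP}\geq1/\det K_{PP}\geq1$, we obtain
$\sum_y\tau_{xy}\geq\{\lambda(1-\ell/m)\}^\ell$. For
$\ell=\lfloor m(1-\lambda^{-1/2})\rfloor$ this is exponential in the number of variables.
\end{example}

\subsection{Intractability}

The models of Theorem~\ref{THM:cancellation} amplify absolute weight, so that long routes
through copies of them outweigh short ones. This links betweenness to the longest path
problem.

\begin{theorem}\label{THM:hardness}
Let $d\geq3$, $r>1/d$ and $\varepsilon<1/2$. On $\M(d,r)$ it is NP-hard to approximate
either $B_{xy}(v)$ or $\tilde B(v)$ with absolute error $\varepsilon$. This remains true if
the condition number of $K$ is bounded by a constant that depends only on $d$ and $r$.
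\end{theorem}
\begin{proof}
Take $r$ and $\eta$ as in the preceding proof, and put $s=\min(r,\eta/6)$. An edge with
partial correlation $s$ that we add below is called a link.

We first construct a gadget of fixed size. Theorem~\ref{THM:cancellation} gives a model with
an arbitrarily large $\tau_{xy}$, in which all variances and partial variances are at most
$1/\eta$. Two applications of Lemma~\ref{THM:basic}(ii) give a neighbour $u$ of $x$ and a
neighbour $u'$ of $y$ with
$\tau_{uu'\given\{x,y\}}\geq\{\eta/(dr)\}^2\tau_{xy}$. At each application the two endpoints
remain distinct, provided that the total weight exceeds $1/\eta$. Deleting $x$ and $y$, we
obtain a concentration matrix with eigenvalues at least $\eta$ and with two terminals
$u\neq u'$, of degree at most $d-1$, whose total weight is at least $2/s^2$.

A cable of length $n$ consists of $n$ copies of the gadget, with a link from the second
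terminal of each copy to the first terminal of the next. Let its gain $\gamma_n$ be $s^2$
times the total weight between its two extreme terminals, computed in the cable alone. A path
through a cable of length $n+n'$ contains both ends of the link after the $n$th copy, so the
numerator of (\ref{EQN:weight}) factorizes there. By Fischer's inequality the denominator is at
most the product of the determinants of the two parts. Hence
$\gamma_{n+n'}\geq\gamma_n\gamma_{n'}$, and $\gamma_n\geq2^n$.

Let $\mathcal H$ be a graph with $m$ vertices and maximum degree at most three, with two given
vertices $a,b$ of degree at most two. It is NP-hard to decide whether $\mathcal H$ has a
Hamiltonian path from $a$ to $b$. Indeed, the Hamiltonian cycle problem for cubic graphs
\citep{garey1976} reduces to this one by deleting each edge in turn. Add to $\mathcal H$ two
new vertices $x,y$, the edges $\{x,a\}$ and $\{b,y\}$, and a bypass, which is a new path of
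$m+1$ edges from $x$ to $y$. Let $v$ be an inner vertex of the bypass, and let $W$ be the set
of the $2m+2$ vertices of the resulting skeleton.

Replace each skeleton edge by a cable, attached to its two endpoints by one link each. One
cable on the bypass has length $n$, and all the others have length $2n$. The resulting graph
has maximum degree at most $d$, and each vertex meets at most three links. Hence $K=I-R$ has
eigenvalues between $\eta-3s\geq\eta/2$ and $1+dr$. The same bound shows that the cables
themselves are positive definite. Put $\theta=(\eta/2)^{2m+2}$, and choose $n=O(m)$ with
$2^n\geq4^m/\theta$.

A path from $x$ to $y$ follows a path $\xi$ of the skeleton, and enters only the cables of
$\xi$. The ratio
\begin{align*}
\det K_{\bar P\bar P}\,/\det K_{\bar P\setminus W,\bar P\setminus W}
\end{align*}
is the determinant of a Schur complement of order at most $|W|$, with eigenvalues at least
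$\eta/2$ and diagonal entries at most one. It therefore lies in $[\theta,1]$. Moreover,
$K_{\bar W\bar W}$ is block diagonal, with a block for each cable. Summing (\ref{EQN:weight}),
we find that the paths following $\xi$ have total absolute weight
\begin{align}\label{EQN:route}
\theta_\xi\;\frac{\det K_{\bar W\bar W}}{\det K}\prod_{e\in\E(\xi)}\gamma(e),
\qquad\theta\leq\theta_\xi\leq1,
\end{align}
where $\gamma(e)$ is the gain of the cable that replaces $e$.

The product in (\ref{EQN:route}) equals $\gamma_n\gamma_{2n}^m$ for the bypass, and
$\gamma_{2n}^{j+1}$ for a route through $j$ vertices of $\mathcal H$. If a Hamiltonian path
exists, then $\gamma_{2n}\geq\gamma_n^2$ gives
\begin{align*}
B_{xy}(v)\leq\frac{\gamma_n}{\theta\gamma_{2n}}\leq\frac1{\theta\gamma_n}\leq4^{-m}.
\end{align*}
If none exists, then each of the at most $2^m$ routes through $\mathcal H$ has product at most
$\gamma_{2n}^m$, and
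\begin{align*}
1-B_{xy}(v)\leq\frac{2^m}{\theta\gamma_n}\leq2^{-m}.
\end{align*}
This proves the result for $B_{xy}(v)$.

For $\tilde B(v)$, let $p_0$ be the number of vertices used so far. Attach to each of $x$ and
$y$ a tail, that is, a path of $M=p_0^2$ new vertices joined by links. Each vertex still meets
at most three links, and the tails only add two blocks to $K_{\bar W\bar W}$, so the bounds
above remain valid. If $x'$ and $y'$ lie on different tails, then $B_{x'y'}(v)=B_{xy}(v)$,
because the tails contribute a common factor to the weights. A pair on the same tail contributes
nothing to the centrality of a vertex off the tails, and there are $O(Mp_0)$ other pairs. Hence
$B(v)=M^2B_{xy}(v)+O(Mp_0)$, and every vertex off the tails has centrality at most
$M^2+O(Mp_0)$. A vertex on a tail lies only on paths between the pairs that it separates, of which
there are at most $(2M+p_0)^2/4$. Since $B(x)\geq M^2$ and the end of a tail has centrality zero,
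we have $B_{\max}=M^2+O(Mp_0)$ and $B_{\min}=0$. Therefore
$\tilde B(v)=B_{xy}(v)+O(1/p_0)$, and this completes the proof.
\end{proof}

The error $1/2$ is achieved by ignoring the input, so the theorem excludes every nontrivial
constant accuracy. It also excludes a polynomial-time sampler for $Q_{xy}$, unless
$\mathrm{NP}=\mathrm{RP}$, since samples would estimate $B_{xy}(v)$.

\section{Application to betweenness centrality}\label{SEC:application}

Theorem~\ref{THM:algorithm} approximates a betweenness in absolute terms, which is the natural
scale for a proportion. To compare peripheral vertices one may want relative accuracy as well.
This follows from Lemma~\ref{THM:linkage} and a result of \citet[Section~1.1]{chen2026}, which
we now state. Let $\phi$ and $\psi$ be nonnegative functions on the subsets of $J$ whose
generating polynomials, such as $\sum_F\phi(F)\prod_{j\in F}t_j$, are log-concave on the positive
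orthant. Suppose that we are given evaluation oracles, a set in the support of each function, and
a bound $\Lambda$ on the logarithm of the ratio of any two nonzero values of either function. Then
$\sum_F\phi(F)\psi(J\setminus F)$ can be estimated with relative error $\varepsilon$, with
probability at least $3/4$, using $\tilde O\{|J|^{11}(|J|+\Lambda)^2\varepsilon^{-2}\}$ operations
and oracle calls.

\begin{proposition}\label{THM:relative}
For weakly walk-summable distributions with rational $K$, both $B_{xy}(v)$ and $B(v)$ can be
estimated with relative error $\varepsilon$, with probability at least $1-\delta$, in time
polynomial in the input length, $1/\varepsilon$ and $\log(1/\delta)$.
\end{proposition}
\begin{proof}
Let $x,y,v$ be distinct. Deleting the two edges at $v$ from a path through $v$ leaves a linkage
from $\{x,y,v\}$ to $\{u,u',v\}$, where $u,u'$ are distinct neighbours of $v$. This operation is a
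bijection, and Lemma~\ref{THM:linkage} gives
\begin{align*}
B_{xy}(v)=\frac1{\tau_{xy}\det K}\sum_{\{u,u'\}}|\kappa_{uv}\kappa_{u'v}|\;
N(\{x,y,v\},\{u,u',v\}).
\end{align*}
In view of Theorem~\ref{THM:algorithm}(i), it is enough to estimate each $N(U,U')$. The numbers
$t_u$ in Lemma~\ref{THM:factor} can be found by linear programming, so $C=C_0D^{1/2}$ with $C_0$
and the positive diagonal matrix $D$ rational and of polynomial length. Set
$\phi(F)=|\det(C_0D)_{\bar UF}|$ and $\psi(F)=|\det(C_0)_{\bar U',J\setminus F}|$, with value zero
if the matrix is not square. Then $N(U,U')=\sum_F\phi(F)\psi(J\setminus F)$. The generating
polynomial of $\phi$ is the volume of $\sum_jt_j[0,u_j]$, where the $u_j$ are the columns of
$(C_0D)_{\bar UJ}$, and it is log-concave by the Brunn--Minkowski inequality. The same holds for
$\psi$, by passing to the dual matrix. Gaussian elimination provides the oracles and the initial
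sets, and $\Lambda$ is polynomial. Taking medians of repeated runs reduces the failure probability.
\end{proof}

We can now summarize what can be guaranteed from bounds on the degree and on the partial
correlations.

\begin{corollary}\label{THM:dichotomy}
Let $d\geq3$ and $r>0$.
\begin{enumerate}
\item[(i)] There is a monotone decomposition for which
$\sum_{\pi\in\Pi_{xy}}|w(\pi,\Sigma)|/(\sigma_{xx}\sigma_{yy})^{1/2}$ is bounded on $\M(d,r)$ if and
only if $r\leq1/d$. In this case $\w$ is such a decomposition, with bound one.
\item[(ii)] Unless $\mathrm{NP}=\mathrm{RP}$, the betweenness $B_{xy}(v)$ has a fully polynomial
randomized approximation scheme on $\M(d,r)$ if and only if $r\leq1/d$.
\end{enumerate}
The same statements hold for the family defined by $\lambda(\bar R)\leq\lambda_0$, with the
condition $\lambda_0\leq1$ in place of $r\leq1/d$.
\end{corollary}
\begin{proof}
Statement (i) follows from Theorems~\ref{THM:interpretation} and~\ref{THM:cancellation}, and
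statement (ii) from Proposition~\ref{THM:relative} and Theorem~\ref{THM:hardness}. The family
defined by $\lambda(\bar R)\leq\lambda_0$ contains $\M(3,\lambda_0/3)$.
\end{proof}

The negative statements concern whole families, and a particular model beyond the threshold may
still be easy to analyse, for instance because it has few cycles. The positive statements apply to
each individual model, and their hypothesis can be checked by computing one eigenvalue.

As an illustration, consider the dietary intake network for women of \citet{iqbal2016}, which has
$13$ vertices and $17$ edges. The interpretation given by \citet{roverato2020} uses the fact that
the fitted distribution is signed totally positive. This property is fragile. With the same absolute
partial correlations it holds for only $2^{12}$ of the $2^{17}$ sign patterns, and it is lost by
reversing the sign of a single edge on a cycle. In contrast, all $2^{17}$ patterns give
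walk-summable distributions, and the bound (\ref{EQN:sum.one}), the probabilistic meaning of the
weights and the guarantees of Theorem~\ref{THM:algorithm} hold for each of them.

\end{document}
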